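\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newcommand\GL{\operatorname{GL}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\li{\operatorname{li}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\G{{\mathrm G}}
\newcommand\cL{{\mathcal L}}
\newcommand\rnu{\mathrm{L}_H^{nu}(x)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{step}{Step}

\begin{document}

\title[The growth of non-uniform lattices]{A short proof of the growth formula for non-uniform lattices}
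\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belolipetsky and Lubotzky proved that a $2$-generic simple Lie group $H$ of real rank at least $2$ has $x^{(\gamma(H)+o(1))\log x/\log\log x}$ conjugacy classes of non-uniform lattices of covolume at most $x$, where $\gamma(H)$ is an explicit constant. We give a short proof which quotes none of the theorems on the growth of congruence subgroups. Its main point is a single local inequality, valid at good and bad primes alike.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a connected simple Lie group with finite center and real rank at least $2$, and fix a Haar measure $\mu$ on it. Up to conjugacy, only finitely many lattices in $H$ have covolume at most $x$ (Wang \cite{W}), and one would like to know how fast their number grows with $x$.

For the subgroups of one arithmetic group, the analogous question was studied by Goldfeld, Lubotzky and Pyber \cite{GLP} and by Lubotzky and Nikolov \cite{LN}. Their answer involves the constant
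\begin{equation}\label{eq:gamma}
\gamma(H)=\frac{(\sqrt{R(R+1)}-R)^2}{4R^2},
\end{equation}
where $R$ is the number of positive roots in the absolute root system of $H$ divided by its rank. The same answer was expected for the family of all lattices (\cite{BGLM}, \cite{GLNP}). Belolipetsky and Lubotzky showed that there are too many uniform lattices for this to hold \cite{BL1}, and then that the prediction is correct for the non-uniform ones in most groups \cite{BL2}.

Following them, call $H$ \emph{$2$-generic} if the simply connected split group of its type has a $2$-group as its center and has no outer automorphism of order three. This excludes the types $\mathrm E_6$, $\mathrm D_4$, and $\mathrm A_m$ with $m+1$ not a power of $2$. Write $\rnu$ for the number of conjugacy classes of non-uniform lattices in $H$ of covolume at most $x$.

\begin{theorem}[{\cite[Theorem 1]{BL2}}]\label{main}
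If $H$ is $2$-generic, then
$$\lim_{x\to\infty}\frac{\log\rnu}{(\log x)^2/\log\log x}=\gamma(H).$$
\end{theorem}

The only earlier proof known to us is that of \cite{BL2}. It obtains the upper bound by going through the proof in \cite{LN} and adapting it to three kinds of bad primes, so as to make it uniform in the lattice. That proof in turn rests on a case study of subgroups of the classical and exceptional finite groups, and on an extremal theorem for abelian groups from \cite{GLP}. Genus theory and further results of \cite{BL1} are also needed.

The purpose of this paper is to give a direct proof, with three main simplifications.
\begin{itemize}
\item[(a)] One argument with the centralizer of a torus replaces both the case study and the discussion of bad primes (Lemma~\ref{torus} and Proposition~\ref{local}).
\item[(b)] The extremal problem is solved by completing a square and applying the divisor bound (Proposition~\ref{abelian}).
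\item[(c)] We count subgroups directly in a maximal lattice. Class groups do not appear, and no effective ``level versus index'' lemma has to be quoted.
\end{itemize}
Apart from general theorems on algebraic, arithmetic and linear groups and the Bombieri--Vinogradov theorem, all of which underlie the original proof as well, we quote one counting result: the number of \emph{maximal} non-uniform lattices grows polynomially \cite{B}.

Much of the plan is borrowed. The reduction to abelian groups by means of the Larsen--Pink theorem follows \cite[Section 2]{LN}. Passing to a minimal parabolic overgroup, and the root count in Lemma~\ref{levi}, also have their counterparts in \cite{LN}. The insight that a bad primeles compensated for by its effect on the covolume is from \cite{BL2}. Proposition~\ref{abelian} is essentially \cite[Theorem 5]{GLP}, and the subgroups used for the lower bound are those of \cite[Section 3]{GLP}.

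Section~\ref{sec:groups} contains the facts about finite and profinite groups, and Section~\ref{sec:ar} those about arithmetic groups. The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.

\section{Notations and conventions}

From now on $H$ is $2$-generic. Let $n=\dim H$ and let $r$ be the rank of $\Lie(H)\otimes_\R\C$. Then $n=r(2R+1)$, and $2R$ is the Coxeter number. Put $\theta=\sqrt{R(R+1)}-R$, so that
\begin{equation}\label{eq:theta}
0<\theta<1,\qquad \theta^2+2R\theta=R,\qquad \gamma:=\gamma(H)=\theta^2/4R^2 .
\end{equation}

Logarithms are natural unless a base is shown; the limit in Theorem~\ref{main} does not depend on the base. We write $\ell=\log x/\log\log x$ and call a factor $\exp(o(\ell\log x))$ \emph{negligible}. Both $x^{O(\log\log x)}$ and $\exp(O(\ell^2))$ are negligible. The letter $C$ denotes constants depending only on $H$, which may change from line to line, and \emph{bounded} means at most $C$. We fix a prime $p_0>7$ which is sufficiently large in terms of $H$.

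Subgroups of profinite groups are closed, quotients are continuous, and generation is topological. The \emph{rank} of such a group is the least $d$ for which all its subgroups are $d$-generated. The largest normal pro-$p$ subgroup of $K$ is $O_p(K)$, and $K^m$ is the subgroup generated by the $m$-th powers. The $j$-th cyclotomic polynomial is $\Phi_j$, and its degree is $\varphi(j)$.

By the Kazhdan--Margulis theorem \cite[Chapter XI]{Ra1}, all lattices in $H$ have covolume at least $1/C$. If $H'\to H$ is a finite covering, taking preimages gives $\rnu\le\mathrm L^{nu}_{H'}(Cx)$. So we may prove the lower bound for $\Ad H$, and the upper bound for a finite cover of $H$.

\section{Group theoretic background}\label{sec:groups}

We begin with two routine estimates (cf. \cite[Chapter 1]{LS}).

\begin{lemma}\label{ext}
{\rm(a)} Let $f$ be a homomorphism of profinite groups whose kernel has order at most $z$. A $d$-generated subgroup of the target is the image of at most $z^{d+\log_2z}$ subgroups, each generated by at most $d+\log_2z$ elements.

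{\rm(b)} Let $A$ be a $d$-generated abelian normal subgroup of a finite group $F$. At most $|A|\,[F:A]^d$ subgroups $X\le F$ have prescribed $XA$ and $X\cap A$.
\end{lemma}

\begin{proof}
(a) Such a subgroup is generated by lifts of the $d$ generators and at most $\log_2z$ elements of the kernel.

(b) Put $Q=XA/A$ and $W=A/(X\cap A)$. The subgroups in question correspond to complements of $W$ in $XA/(X\cap A)$, so their number is $|Z^1(Q,W)|\le|W|\,|H^1(Q,W)|$. We claim that $|H^1(Q,W)|\le|Q|^d$. By restriction to Sylow subgroups we may assume that $Q$ is a nontrivial $p$-group. If $Q_0\lhd Q$ has order $p$, then inflation and restriction give
$$|H^1(Q,W)|\le|H^1(Q/Q_0,W^{Q_0})|\,|H^1(Q_0,W)|.$$
The last group is a section of $W$ killed by $p$, so its order is at most $p^d$. The claim follows by induction.
\end{proof}

Let $N$ be a bounded integer. The groups $\GL_N(\Z_p)$ have bounded rank (\cite[Chapter 5]{DDMS}, \cite[Window 2]{LS}). A pro-$p$ group $V$ of bounded rank satisfies
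\begin{equation}\label{eq:power}
[V:V^{p^a}]\le p^{C(a+1)}\qquad(a\ge0)
\end{equation}
by \cite[Corollary 2.8 and Theorem 2.13]{DDMS}. Let $\cL_p$ be the class of finite simple groups of Lie type in characteristic $p$. Applying \cite[Theorem 0.2]{LP} to the reduction modulo $p$ gives the following.

\begin{thm}[Larsen--Pink]\label{LP}
Every subgroup $K\le\GL_N(\Z_p)$ has normal subgroups $J_3\le J_2\le J_1$ such that $[K:J_1]\le C$, $J_1/J_2$ is a direct product of groups in $\cL_p$, $J_2/J_3$ is finite abelian of order prime to $p$, and $J_3$ is pro-$p$.
\end{thm}

For $K\le\GL_N(\Z_p)$, let $E(K)$ be the smallest normal subgroup such that $K/E(K)$ has no composition factor in $\cL_p$. It contains every normal subgroup of $K$ whose simple quotients all lie in $\cL_p$. In the same way, $J_1\le J_2E(K)$.

\begin{lemma}\label{goursat}
Let $K\le\prod_p\GL_N(\Z_p)$ have projections $K_p$. If $p>p_0$, then $E(K_p)\le K$.
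\end{lemma}

\begin{proof}
By Goursat's lemma, $K_p/(K\cap K_p)$ is a quotient of the projection of $K$ to the other factors. So each of its composition factors occurs in some $K_q$ with $q\ne p$, and is therefore cyclic, of bounded order, or in $\cL_q$. No such group lies in $\cL_p$ when $p>p_0$.
\end{proof}

The next lemma is all we need to know about finite reductive groups.

\begin{lemma}\label{torus}
Let $M$ be a connected reductive $\F_p$-group of dimension at most $n$, let $X\le M(\F_p)$, and let $A$ be an abelian normal subgroup of $X/O_p(X)$. There is an $\F_p$-torus $T\le M$ such that
\begin{itemize}
\item[(i)] $|X|\le Cp^{(\dim M+\dim Z_M(T))/2}$;
\item[(ii)] a subgroup of bounded index in $A$ embeds in a group $D=\prod_i\Z/\Phi_{j_i}(p)$ with $\sum_i\varphi(j_i)=\dim T$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a parabolic $\F_p$-subgroup of $M$ which is minimal among those containing $X$. Let $L$ be a Levi factor of it and $Y$ the projection of $X$ to $L(\F_p)$. By the Borel--Tits theorem \cite[\S3]{BT}, a subgroup of $L(\F_p)$ with a nontrivial normal $p$-subgroup lies in a proper parabolic $\F_p$-subgroup. Hence $O_p(Y)=1$ by minimality, and
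$$Y=X/O_p(X),\qquad |X|\le p^{(\dim M-\dim L)/2}|Y|.$$

The group $A\lhd Y$ has order prime to $p$. Being a finite abelian group of semisimple elements, it normalizes a maximal torus $T_1$ of $L$ \cite[II.5.16]{SS}. Let $w$ be the order of the Weyl group of $L$. Then $A^w\le T_1$ and $A^w\lhd Y$. Also $[A:A^w]\le C$, since $A\cap T_1$ is $n$-generated and has index at most $w$ in $A$.

Put $L_1=Z_L(A^w)^\circ$. This is a reductive $\F_p$-group which contains $T_1$ and is normalized by $Y$. By the conjugacy of maximal tori, $[N_L(L_1):L_1]\le w$. So $|Y|\le w|L_1(\F_p)|\le Cp^{\dim L_1}$, and as $L_1\le L$ we get
$$|X|\le Cp^{(\dim M+\dim L_1)/2}.$$
Let $T$ be the identity component of the center of $L_1$. Then $L_1\le Z_M(T)$, which gives (i).

The center of $L_1$ contains $A^w$ and has a bounded number of components, so $A\cap T(\F_p)$ has bounded index in $A$. Now $T(\F_p)\cong\Z^\rho/(p\sigma-1)\Z^\rho$, where $\rho=\dim T$ and $\sigma\in\GL_\rho(\Z)$ has finite order. There are finitely many such $\sigma$ up to conjugacy. Hence $\Z^\rho$ has a submodule of bounded index of the form $\bigoplus_i\Z[\zeta_{j_i}]$, with $\sigma$ acting by the primitive roots of unity $\zeta_{j_i}$. Since $\Z[\zeta_j]/(p\zeta_j-1)\cong\Z/\Phi_j(p)$, a subgroup of bounded index in $T(\F_p)$ is a quotient of $D$, and so embeds in $D$.
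\end{proof}

The constant $\gamma$ comes from the following count.

\begin{prop}\label{abelian}
Let $D=\Z/n_1\times\dots\times\Z/n_t$, where no integer occurs more than $C$ times among the $n_i$, and let $A\le D$. The number of subgroups $B\le A$ with $|D|^R[A:B]\le y$ is at most
$$\exp\big((\gamma+o(1))(\log y)^2/\log\log y\big)$$
as $y\to\infty$, uniformly in $D$ and $A$.
\end{prop}

\begin{proof}
There are at most $y^2$ isomorphism types of $B$; fix one. For each prime power $q=p^a>1$, let $\lambda_q\ge\alpha_q\ge\beta_q$ be the numbers of invariant factors of $D$, $A$, $B$ that are divisible by $q$. Thus $\lambda_q=\#\{i:q\mid n_i\}$. Put
$$\nu_q=\alpha_q-\beta_q,\qquad c_q=(R\lambda_q+\nu_q)\log p,\qquad Y=\log y .$$
Then $\sum_qc_q=\log(|D|^R[A:B])\le Y$.

The ring $\End B$ modulo its radical is a product of matrix algebras over prime fields whose sizes add up to at most $\log_2|B|$. A proportion at least $2^{-m}$ of the $m\times m$ matrices is invertible, so $|\Aut B|\ge|\End B|/|B|$. The number of copies of $B$ in $A$ is therefore at most
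$$\frac{|\Hom(B,A)|}{|\Aut B|}\le y\,\frac{|\Hom(B,A)|}{|\End B|}=y\exp\Big(\sum_q\beta_q\nu_q\log p\Big).$$
By \eqref{eq:theta} we have the identity
$$\frac{\theta^2}{R}\lambda(R\lambda+\nu)-(\lambda-\nu)\nu=(\theta\lambda-\nu)^2 .$$
As $\beta_q\le\lambda_q-\nu_q$, it gives $\beta_q\nu_q\log p\le(\theta^2/R)\lambda_qc_q$. It remains to show that
\begin{equation}\label{eq:goal}
\sum_q\lambda_qc_q\le(1+o(1))\frac{Y^2}{4R\log Y}.
\end{equation}

Fix $0<\epsilon<1$ and put $u=\epsilon Y/\log Y$. The prime powers $q$ with $\lambda_q>u$ are exactly those dividing some integer $d$. The other $q$ contribute at most $uY=\epsilon Y^2/\log Y$ to the sum. We may therefore assume that $d>1$, and then $t>u$.

Since $u\log d\le\log|D|\le Y$, we have $d\le Y^{1/\epsilon}$, so $d$ has $Y^{o(1)}$ divisors. Hence no integer occurs more than $b=Y^{o(1)}$ times among the numbers $n_i/\gcd(n_i,d)$. For large $Y$ this gives
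$$\sum_{q\nmid d}c_q\ge R\sum_{i=1}^t\log\frac{n_i}{\gcd(n_i,d)}\ge R\log\frac{t!}{b^t}\ge(1-\epsilon)Rt\log Y .$$
Consequently
$$\sum_{q\mid d}\lambda_qc_q\le t\big(Y-(1-\epsilon)Rt\log Y\big)\le\frac{Y^2}{4(1-\epsilon)R\log Y}.$$
As $\epsilon$ is arbitrary, \eqref{eq:goal} follows.
\end{proof}

\section{Arithmetic subgroups}\label{sec:ar}

In this section $H$ is the group $H_0$ of real points of the simply connected algebraic group with the given Lie algebra, and $\Gamma$ is a maximal non-uniform lattice in $H$. We first recall the standard description of $\Gamma$.

By Margulis's arithmeticity theorem \cite{Ma}, $\Gamma$ comes from a simply connected, absolutely almost simple group $\G'$ over a number field $k$. As $\Gamma$ is non-uniform, $\G'$ is $k$-isotropic, so $k$ has only one archimedean place. Thus $[k:\Q]\le2$ and $H=\G(\R)$, where $\G=\Res_{k/\Q}\G'$. Let $Z$ be the center of $\G$, and let $k'$ be the splitting field of the quasi-split inner form of $\G'$. Because $H$ is $2$-generic, $Z$ is a $2$-group and $[k':k]\le2$.

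By \cite[Propositions 1.2 and 1.4]{BP}, $\Ad\Gamma$ consists of rational points of the adjoint group, and $\Gamma$ is the normalizer of a \emph{principal arithmetic subgroup}
$$\Lambda=\G(\Q)\cap\prod_pP_p,$$
where the $P_p\le\G(\Q_p)$ are parahoric subgroups whose product is open in the group of finite adelic points. By strong approximation \cite[Theorem 7.12]{PlR}, $\Lambda$ is dense in $\prod_pP_p$. The congruence subgroup property holds in the following form (\cite{Ra2}, \cite{PrR}; see \cite[Chapter 9]{PlR}): the kernel of $\widehat\Lambda\to\prod_pP_p$ has order at most the number of roots of unity in $k$, hence at most $6$.

We use Bruhat--Tits theory as presented in \cite[\S3]{T}. Put $V_p=O_p(P_p)$. Then $P_p/V_p=M_p(\F_p)$, where $M_p$ is the reductive quotient of the special fiber of the group scheme attached to $P_p$. Call $p$ \emph{good} if $p>p_0$ and $\dim M_p=n$, and \emph{bad} otherwise. Only finitely many primes are bad.

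For good $p$, the group $P_p$ is hyperspecial and $M_p$ is semisimple and simply connected. Then $M_p(\F_p)$ is a product of quasisimple groups, and the congruence layers of $V_p$ are copies of $\Lie M_p$, which has no nonzero coinvariants. Hence
\begin{equation}\label{eq:perfect}
\text{for good $p$, every simple quotient of $P_p$ lies in $\cL_p$.}
\end{equation}

Put $e_p=p^{(n+\dim M_p)/2}/|M_p(\F_p)|$. The order formula for finite reductive groups gives $e_p\ge p^{(n-\dim M_p)/2}/C$ for all $p$, and $e_p\ge1$ for good $p$.

\begin{lemma}\label{volume}
$\mu(H/\Lambda)\ge C^{-1}\prod_pe_p$.
\end{lemma}

\begin{proof}
Let $g=\dim\G'$. Prasad's formula \cite[Theorem 3.7]{P}, with Tamagawa number $1$, states that
$$\mu(H/\Lambda)=c\,\mathcal D_k^{g/2}\,\mathcal D_{k'/k}^{s/2}\prod_v\frac{q_v^{(\dim M_v+\dim\mathcal M_v)/2}}{|M_v(\F_{q_v})|}.$$
Here $c>0$ depends only on $H$ and $\mu$, the $\mathcal D$'s are the absolute norms of the discriminants, and $v$ runs over the finite places of $k$, with residue fields $\F_{q_v}$. The groups $M_v$ satisfy $M_p=\prod_{v\mid p}\Res_{\F_{q_v}/\F_p}M_v$, and $\mathcal M_v$ is the reductive quotient of a special parahoric subgroup of the quasi-split inner form, hyperspecial when possible.

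If $v$ is unramified in $k'$, then $\dim\mathcal M_v=g$. Otherwise $q_v$ divides $\mathcal D_{k'/k}$ and $\dim\mathcal M_v=g-s$. Indeed, $\G'$ is then of type $\mathrm A_{2a-1}$ or $\mathrm D_a$, the group $\mathcal M_v$ is of type $\mathrm C_a$ or $\mathrm B_{a-1}$, and $s$ is $(a-1)(2a+1)$ or $2a-1$, respectively \cite[0.4]{P}. Finally, $\mathcal D_k$ is divisible by $p^{[k:\Q]}/\prod_{v\mid p}q_v$. As $n=g[k:\Q]$, the total contribution of $p$ is at least $e_p$.
\end{proof}

The elements of $\Gamma$ lie in $\G(\overline\Q)$. Fix embeddings $\overline\Q\to\overline\Q_p$. Since $\Gamma$ normalizes the closure $P_p$ of $\Lambda$, we can form the group $N_p=\Gamma P_p\le\G(\overline\Q_p)$.

The next lemma is where $2$-genericity is essential. The cocycles in its proof are those of \cite{Ro} and \cite[Section 2]{BP}, and counting generators of a pro-$2$ Galois group is a familiar form of genus theory.

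\begin{lemma}\label{index}
Let $S_0$ be the set of bad primes. Then $[\Gamma:\Lambda]\le|Z|^{\#S_0+1}$, and $[N_p:P_p]\le|Z|^3$ for all $p$.
\end{lemma}

\begin{proof}
For $g\in\Gamma$, the coset $gZ$ is Galois stable, and $c_g(\sigma)=g^{-1}\sigma(g)$ is a cocycle of $\Gal(\overline\Q/\Q)$ with values in $Z$. The map $g\mapsto c_g$ is a homomorphism. Parahoric subgroups of $\G(\Q_p)$ are self-normalizing, so $\Gamma\cap\G(\Q_p)=\Gamma\cap P_p$ and $\Gamma\cap\G(\Q)=\Lambda$. Thus $\Gamma/\Lambda$ embeds in the group of cocycles, and $N_p/P_p$ embeds in the group of their restrictions to $\Gal(\overline\Q_p/\Q_p)$.

The points of $Z$ are defined over a Galois $2$-extension of $\Q$, obtained from the Galois closure of $k'$ by adjoining roots of unity of $2$-power order. So the Galois group acts on $gZ$ through a $2$-group. If $p$ is good, then $\Ad g$ normalizes the hyperspecial group $P_p$, and hence is a $\Z_p$-point of the adjoint group scheme. The isogeny onto this scheme is finite \'etale, as $p$ is odd, so the action on $gZ$ is unramified at $p$.

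Therefore each $c_g$ factors through the Galois group of the maximal pro-$2$ extension of $\Q$ unramified at all primes outside $S_0$. The Frattini quotient of this group corresponds to the field $\Q(\sqrt{-1},\sqrt p:p\in S_0)$, so the group has $\#S_0+1$ generators. Likewise, every pro-$2$ quotient of $\Gal(\overline\Q_p/\Q_p)$ is $3$-generated, because $[\Q_p^\times:\Q_p^{\times2}]\le8$. A cocycle is determined by its values on generators.
\end{proof}

The group $\G$ has a faithful $\Q_p$-representation of bounded degree. Inducing it from $P_p$, we embed the compact group $N_p$ in $\GL_N(\Z_p)$ with $N$ bounded. So Section~\ref{sec:groups} applies to its subgroups.

\begin{lemma}\label{levi}
For every $p$ and every torus $T\le M_p$,
$$\dim Z_{M_p}(T)\le n-2R\dim T.$$
\end{lemma}

\begin{proof}
Over the maximal unramified extension of $\Q_p$, the group $\G$ has a maximal split torus $T_0$ whose reduction is a maximal torus of $M_p$ with the same character group, and every root of $M_p$ is a root of $T_0$ in $\G$ \cite[3.5]{T}. After conjugation over $\overline\F_p$, the torus $T$ corresponds to a subtorus $T'\le T_0$ of the same dimension. Counting the roots that are trivial on $T$ gives $\dim Z_{M_p}(T)\le\dim Z_\G(T')$.

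Over $\overline\Q_p$, the group $Z_\G(T')$ is a Levi subgroup of semisimple rank at most $r-\dim T$. An irreducible root system of rank $r'$ has $h'r'$ roots, where $h'-1$ is the height of its highest root. For a component of the root system of a Levi subgroup, this height is at most the one for $\G$, so $h'\le2R$. Hence $\dim Z_\G(T')\le r+2R(r-\dim T)$, as required.
\end{proof}

For an open subgroup $K\le N_p$ put
$$w(K)=e_p\,[P_p:P_p\cap K].$$
This number will measure the contribution of $p$ to the covolume of a lattice with closure $K$. We can now prove the main local result.

\begin{prop}\label{local}
Let $K\le N_p$ be open. Put $E=E(K)$ if $p>p_0$, and $E=1$ otherwise.
\begin{itemize}
\item[(a)] If $p$ is bad or $K\not\supseteq P_p$, then $w(K)\ge p^{1/2}/C$.
\item[(b)] There are normal subgroups $E\le U\le A$ of $K$ such that $U/E$ is pro-$p$, $[K:A]\le C$, and $A/U$ embeds in a group $D=\prod_i\Z/\Phi_{j_i}(p)$ with $\sum_i\varphi(j_i)\le n$ and
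$$|D|^R\le C\,w(K).$$
\end{itemize}
\end{prop}

\begin{proof}
(a) For bad $p$ we have $e_p\ge p^{1/2}/C$. For good $p$, \eqref{eq:perfect} shows that every nontrivial permutation image of $P_p$ has order divisible by $p$. So proper subgroups of $P_p$ have index at least $p$.

(b) For $p\le p_0$ take $U=A=K\cap V_p$ and $D=1$. Let $p>p_0$, and take $J_1,J_2,J_3$ from Theorem~\ref{LP}. Let $X$ be the image of $K\cap P_p$ in $M_p(\F_p)$. The image of $J_2\cap P_p$ in $X/O_p(X)$ is an abelian normal subgroup. It is isomorphic to $(J_2\cap P_p)/(J_3\cap P_p)$, which has bounded index in $J_2/J_3$. Apply Lemma~\ref{torus} to it. We obtain $T$, $D$ and a subgroup $J/J_3$ of bounded index in $J_2/J_3$ which embeds in $D$. By Lemmas~\ref{torus}(i) and~\ref{levi},
$$w(K)\ge\frac{p^{(n+\dim M_p)/2}}{|X|}\ge\frac{p^{(n-\dim Z_{M_p}(T))/2}}C\ge\frac{p^{R\dim T}}C,$$
while $|D|\le(p+1)^{\dim T}$. Thus $|D|^R\le Cw(K)$.

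Since $J_1\le J_2E$, the group $JE$ has bounded index in $K$. Let $A$ be its normal core and put $U=J_3E$. Then $A/U$ is a section of the abelian group $D$, so it embeds in $D$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We may assume that $H=\Ad H_0$. First we choose a non-uniform principal arithmetic subgroup $\Lambda\le H_0$. If $H$ is absolutely simple, any one will do (they exist, see \cite[Section 18.7]{Mo}), and $k=\Q$. If $H$ is complex, we take $k=\Q(i)$ and $\G'$ split. In both cases $[k':\Q]\le2$. So there is an integer $f$ such that, for all large primes $p\equiv1\pmod f$, the group $M_p$ is split of rank $r$ with $Rr$ positive roots.

Fix $0<\epsilon<1$ and put
$$X=\log x,\qquad\sigma=\frac R{R+\theta}<1,\qquad y=X^{1+\sigma}\log X .$$
Let $\pi(y;a)$ count the primes $p\le y$ with $p\equiv1\pmod a$. The Bombieri--Vinogradov theorem \cite[Chapter 28]{D} gives, for fixed $\eta<1/2$,
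$$\sum_{a\le y^\eta}\Big|\pi(y;a)-\frac{\li y}{\varphi(a)}\Big|\ll\frac y{(\log y)^3}.$$
Since $\sigma/(1+\sigma)<1/2$, this covers the moduli $a=fq$ with $q$ a prime in $[X^\sigma,2X^\sigma]$. The main terms for these moduli add up to $\gg y/(\log y)^2$. Hence some such $q$ has $\pi(y;fq)\ge\li y/2\varphi(fq)\gg X$. So for large $x$ we can choose
$$t=\Big\lfloor\frac{(1-\epsilon)X}{2Rr\log X}\Big\rfloor$$
primes $p\le y$ with $p\equiv1\pmod{fq}$.

By strong approximation, $\Lambda$ maps onto the product of the groups $M_p(\F_p)$ over these primes. Let $\Lambda_0$ be the preimage of a product of Borel subgroups. Its index is at most $(Cy^{Rr})^t$. Each of the Borel subgroups maps onto $(\F_p^\times)^r$, so we get an epimorphism $\psi:\Lambda_0\to\F_q^{rt}$.

If $g\in\Lambda_0$ and $\Ad g$ is unipotent, then $g^{|Z|}$ is unipotent, and its image in each $M_p(\F_p)$ is a $p$-element. As $q\nmid|Z|$, it follows that $\psi(g)=0$. Thus $\psi$ descends to the lattice $\Gamma_0=\Ad\Lambda_0$ and kills the set $\mathcal U$ of its unipotent elements.

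Consider the preimages $\Delta\le\Gamma_0$ of the subspaces of codimension $j=\lfloor\theta rt\rfloor$. The logarithm of their covolume is at most
$$(1+o(1))\big(R(1+\sigma)+\theta\sigma\big)rt\log X=(1-\epsilon+o(1))X,$$
so the covolume is at most $x$ for large $x$. There are at least $q^{j(rt-j)}$ of them. By \eqref{eq:theta} we have $(1-\theta)\sigma=\theta$, and so
$$\log q^{j(rt-j)}\sim\theta(1-\theta)\sigma r^2t^2\log X\sim(1-\epsilon)^2\gamma\,\frac{X^2}{\log X}.$$

It remains to see that few of these lattices are conjugate (cf. \cite[Section 5]{BL1} for a general result of this kind). They all have $\mathcal U$ as their set of unipotent elements. So an element of $H$ that conjugates one of them to another lies in the closed subgroup $\Gamma_1=N_H(\mathcal U)\supseteq\Gamma_0$. By the Borel density theorem, $\Lie\Gamma_1$ is an ideal. We cannot have $\Gamma_1=H$: the set $\mathcal U$ is discrete, it is nontrivial because $\Gamma_0$ is non-uniform, and $H$ is connected with trivial center. So $\Gamma_1$ is a lattice, and $[\Gamma_1:\Gamma_0]\le Cx$ by Kazhdan--Margulis. Each $\Delta$ is normal in $\Gamma_0$, hence is conjugate to at most $Cx$ members of the family. Letting $\epsilon\to0$ proves the lower bound. \qed

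\section{Proof of the upper bound}\label{sec:upper}

We use the following result \cite[Theorem 1B]{B}.

\begin{thm}[Belolipetsky]\label{max}
For large $x$, the number of conjugacy classes of maximal non-uniform lattices in $H$ of covolume at most $x$ is at most $x^C$.
\end{thm}

Every lattice lies in a maximal one. So we fix a maximal non-uniform lattice $\Gamma$ and count its subgroups $\Delta$ of covolume at most $x$. All estimates below are uniform in $\Gamma$. We take $H=H_0$, which covers every linear group with the same Lie algebra, and use the notation of Section~\ref{sec:ar}. The nonlinear case is dealt with in Step~2.

\begin{step}
\emph{The covolume.} Let $\overline\Gamma$ and $K$ be the closures of $\Gamma$ and $\Delta$ in $\prod_pN_p$. Then $\overline\Gamma$ contains $\prod_pP_p$ with index at most $[\Gamma:\Lambda]$, and $K$ is open in $\overline\Gamma$. Let $K_p$ be the projection of $K$ to $N_p$. Let $S$ be the finite set of primes which are bad or satisfy $K_p\not\supseteq P_p$; it contains $2$. Write $\Gamma_S$ and $K_S$ for the projections of $\overline\Gamma$ and $K$ to $\prod_{p\in S}N_p$, and put
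$$j=\Big[\prod_{p\in S}K_p:K_S\Big].$$

By Lemma~\ref{index}, the index of $\Gamma_S$ in $\prod_{p\in S}N_p$ is at most $C^{\#S}$. Hence
$$[\Gamma:\Delta]\ge[\Gamma_S:K_S]\ge C^{-\#S}j\prod_{p\in S}[P_p:P_p\cap K_p].$$
Since $e_p\ge1$ outside $S$, Lemmas~\ref{volume} and~\ref{index} now give
\begin{equation}\label{eq:cost}
x\ge\mu(H/\Lambda)\,\frac{[\Gamma:\Delta]}{[\Gamma:\Lambda]}\ge C^{-\#S}j\prod_{p\in S}w(K_p).
\end{equation}
By Proposition~\ref{local}(a), $\prod_{p\in S}(p^{1/2}/C)\le x$. Therefore $(\#S)!\le\prod_{p\in S}p\le Cx^3$. So there are $x^{O(1)}$ possibilities for $S$, and
$$\#S=O(\ell),\qquad[\Gamma:\Lambda]\le C^\ell .$$
We fix $S$.
\end{step}

\begin{step}
\emph{It is enough to count the groups $K_S$.} For $p\notin S$ we have $P_p\le E(K_p)\le K$, by \eqref{eq:perfect} and Lemma~\ref{goursat}. Hence $K$ contains $P^S=\prod_{p\notin S}P_p$. The same argument shows that a subgroup of $P^S$ which projects onto every factor is all of $P^S$. So $P^S$ has a bounded number of generators. The group $K_S$ has $O(\ell)$ generators, because each $N_p$ has bounded rank. (Similar bounds on generators appear in \cite{LSl}.)

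The homomorphisms
$$\overline\Gamma/P^S\to\Gamma_S\qquad\text{and}\qquad\widehat\Gamma\to\overline\Gamma$$
have kernels of order at most $[\Gamma:\Lambda]$ and $6[\Gamma:\Lambda]$, the second by the congruence subgroup property. Apply Lemma~\ref{ext}(a) to the first map. Given $K_S$, there are $\exp(O(\ell^2))$ possibilities for $K$, and each has $O(\ell)$ generators. Now apply it to the second map. Given $K$, there are $\exp(O(\ell^2))$ possibilities for the closure of $\Delta$ in $\widehat\Gamma$, and this closure determines $\Delta$. Both factors are negligible.

If $H$ is not linear, we may assume that it is a finite cover of $H_0$, and we run the whole argument with the images of $\Gamma$ and $\Delta$ in $H_0$. The only change is that the kernel of $\widehat\Gamma\to\overline\Gamma$ grows by a bounded factor.
\end{step}

\begin{step}
\emph{Fixing the projections.} The group $V=\prod_{p\in S}V_p\le\Gamma_S$ is pronilpotent. Put $m=[V:V\cap K_S]$, so that $m\le[\Gamma:\Delta]\le Cx$. An open subgroup of a pronilpotent group is subnormal, hence $V^m\le K_S$. By \eqref{eq:power},
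$$\prod_{p\in S}|N_p/V_p^m|\le\Big(m\prod_{p\in S}p\Big)^C=x^{O(1)}.$$
Each $K_p$ contains $V_p^m$ and has a bounded number of generators. So there are $x^{O(1)}$ possibilities for $m$ and the family $(K_p)_{p\in S}$. We fix them.

Let $E_p\le U_p\le A_p$ and $D_p$ be given by Proposition~\ref{local}(b) for $K_p$. By Lemma~\ref{goursat}, $K_S$ contains every $E_p$. It is therefore determined by its image $X$, of index $j$, in the finite group
$$F=\prod_{p\in S}K_p/E_pV_p^m,\qquad|F|=x^{O(1)}.$$
Let $U\le A$ be the images in $F$ of $\prod_pU_p$ and $\prod_pA_p$. They are normal in $F$, and $[F:A]\le C^\ell$. The group $U$ is a product of $p$-groups of bounded rank for distinct primes $p$, so it is nilpotent of bounded rank. The group $A/U$ embeds in $D=\prod_{p\in S}D_p$.

The cyclic factors of $D$ have orders $\Phi_i(p)$ with $\varphi(i)\le n$, and each pair $(i,p)$ occurs at most $n$ times. Hence each integer occurs a bounded number of times among these orders. Finally, \eqref{eq:cost} and Proposition~\ref{local}(b) give
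\begin{equation}\label{eq:final}
|D|^Rj\le C^\ell x=x^{1+o(1)}.
\end{equation}
\end{step}

\begin{step}
\emph{Counting the subgroups $X$.} We choose $X$ in stages.

The subgroup $(XU\cap A)/U$ of $A/U$ has index at most $j$. By \eqref{eq:final} and Proposition~\ref{abelian}, the number of choices for it is at most
\begin{equation}\label{eq:mainterm}
\exp\big((\gamma+o(1))\,\ell\log x\big).
\end{equation}
The group $F/A$ has order at most $C^\ell$, so there are $\exp(O(\ell^2))$ choices for $XA$. Since $A/U$ has $O(\ell)$ generators, Lemma~\ref{ext}(b) applied in $F/U$ leaves $x^{O(1)}\exp(O(\ell^2))$ choices for $XU$.

Lastly we descend the derived series $U=U^{(0)}\ge U^{(1)}\ge\cdots$. The nilpotency class of $U$ is $O(\log x)$, so this series has length $O(\log\log x)$. Each layer $U^{(i)}/U^{(i+1)}$ is abelian of bounded rank, and so has $x^{O(1)}$ subgroups. By Lemma~\ref{ext}(b) applied in $F/U^{(i+1)}$, there are $x^{O(1)}$ choices for $XU^{(i+1)}$ once $XU^{(i)}$ is known. Thus $XU$ determines $X$ up to $x^{O(\log\log x)}$ possibilities.

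Every factor other than \eqref{eq:mainterm} is negligible, including the number of choices for $\Gamma$ in Theorem~\ref{max}. We conclude that
$$\log\rnu\le(\gamma+o(1))\frac{(\log x)^2}{\log\log x}.$$
Together with Section~\ref{sec:lower}, this proves Theorem~\ref{main}. \qed
\end{step}

\begin{thebibliography}{DDMS}

\bibitem[B]{B} M. Belolipetsky, Counting maximal arithmetic subgroups (with an appendix by J. Ellenberg and A. Venkatesh), {\em Duke Math. J.} {\bf 140} (2007), 1--33.

\bibitem[BL1]{BL1} M. Belolipetsky, A. Lubotzky, Manifolds counting and class field towers, {\em Adv. Math.} {\bf 229} (2012), 3123--3146.

\bibitem[BL2]{BL2} M. Belolipetsky, A. Lubotzky, Counting non-uniform lattices, {\em Israel J. Math.} {\bf 232} (2019), 201--229; arXiv:1706.02180.

\bibitem[BP]{BP} A. Borel, G. Prasad, Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups, {\em Publ. Math. IH\'ES} {\bf 69} (1989), 119--171.

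\bibitem[BT]{BT} A. Borel, J. Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I, {\em Invent. Math.} {\bf 12} (1971), 95--104.

\bibitem[BGLM]{BGLM} M. Burger, T. Gelander, A. Lubotzky, S. Mozes, Counting hyperbolic manifolds, {\em Geom. Funct. Anal.} {\bf 12} (2002), 1161--1173.

\bibitem[D]{D} H. Davenport, {\em Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem[DDMS]{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, {\em Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem[GLNP]{GLNP} D. Goldfeld, A. Lubotzky, N. Nikolov, L. Pyber, Counting primes, groups and manifolds, {\em Proc. Natl. Acad. Sci. USA} {\bf 101} (2004), 13428--13430.

\bibitem[GLP]{GLP} D. Goldfeld, A. Lubotzky, L. Pyber, Counting congruence subgroups, {\em Acta Math.} {\bf 193} (2004), 73--104; numbering as in arXiv:math/0406249.

\bibitem[LP]{LP} M. Larsen, R. Pink, Finite subgroups of algebraic groups, {\em J. Amer. Math. Soc.} {\bf 24} (2011), 1105--1158.

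\bibitem[LN]{LN} A. Lubotzky, N. Nikolov, Subgroup growth of lattices in semisimple Lie groups, {\em Acta Math.} {\bf 193} (2004), 105--139.

\bibitem[LS]{LS} A. Lubotzky, D. Segal, {\em Subgroup growth}, Birkh\"auser, 2003.

\bibitem[LSl]{LSl} A. Lubotzky, R. Slutsky, On the asymptotic number of generators of high rank arithmetic lattices, arXiv:2101.07227.

\bibitem[Ma]{Ma} G. A. Margulis, {\em Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Mo]{Mo} D. Witte Morris, {\em Introduction to arithmetic groups}, Deductive Press, 2015.

\bibitem[PlR]{PlR} V. P. Platonov, A. S. Rapinchuk, {\em Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[P]{P} G. Prasad, Volumes of $S$-arithmetic quotients of semi-simple groups, {\em Publ. Math. IH\'ES} {\bf 69} (1989), 91--117.

\bibitem[PrR]{PrR} G. Prasad, A. S. Rapinchuk, Computation of the metaplectic kernel, {\em Publ. Math. IH\'ES} {\bf 84} (1996), 91--187.

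\bibitem[Ra1]{Ra1} M. S. Raghunathan, {\em Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Ra2]{Ra2} M. S. Raghunathan, On the congruence subgroup problem, {\em Publ. Math. IH\'ES} {\bf 46} (1976), 107--161; II, {\em Invent. Math.} {\bf 85} (1986), 73--117.

\bibitem[Ro]{Ro} J. Rohlfs, Die maximalen arithmetisch definierten Untergruppen zerfallender einfacher Gruppen, {\em Math. Ann.} {\bf 244} (1979), 219--231.

\bibitem[SS]{SS} T. A. Springer, R. Steinberg, Conjugacy classes, in {\em Seminar on algebraic groups and related finite groups}, Lecture Notes in Math. {\bf 131}, Springer, 1970, 167--266.

\bibitem[T]{T} J. Tits, Reductive groups over local fields, {\em Proc. Sympos. Pure Math.} {\bf 33} (1979), Part I, 29--69.

\bibitem[W]{W} H. C. Wang, Topics on totally discontinuous groups, in {\em Symmetric spaces}, Marcel Dekker, 1972, 459--487.

\end{thebibliography}
\end{document}
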